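\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sumd}{\sideset{}{^\flat}\sum_{d\le X}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\bfseries A Short Proof of the Lower Bound for Localised Moments
of Automorphic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Thakur's lower bound for the localised $2k$-th moment,
$k>0$, of the quadratic twists of a self-dual cuspidal representation of
$\GL_D(\mathbb A_\Q)$, $D\in\{2,3,4\}$. A Wronskian and the maximum principle
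make Heath-Brown's argument for rational $k$ work for every real $k$, so the
Heap--Soundararajan construction is not needed. The proof applies to every
nonzero test function.
\end{abstract}

\section{INTRODUCTION}

The $2k$-th moment of $|\zeta(\frac12+it)|$ over $[T,2T]$ is expected to have
order $T(\log T)^{k^2}$. A lower bound of this order was proved by Ramachandra
\cite{Ram} for integral $2k$, by Heath-Brown \cite{HB81} for rational $k>0$, by
Radziwi\l\l--Soundararajan \cite{RadS} for real $k\ge1$, and by
Heap--Soundararajan \cite{HS} for all $k>0$. Gun, Kumar and Thakur \cite{GKT}
treated a wide class of $L$-functions by combining the methods of \cite{HB81} and
\cite{HS}. Hagen \cite{Hagen}, building on an unpublished idea of Radziwi\l\l,
used a similar combination for mixed moments.

The same question can be asked in families. Let $\pi$ be a self-dual irreducible
unitary cuspidal automorphic representation of $\GL_D(\mathbb A_\Q)$. Put
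$\epsilon=-1$ if $L(s,\wedge^2\pi)$ has a pole at $s=1$, and $\epsilon=1$
otherwise. Write $\sum^\flat$ for a sum over positive odd squarefree $d$, and let
$\chi_{8d}=\left(\frac{8d}{\cdot}\right)$. Unless the root numbers force all the
central values to vanish, the conjectures of \cite{KS,CFKRS} predict that
\[
\sumd|L(\tfrac12,\pi\otimes\chi_{8d})|^{2k}\asymp X(\log X)^{k(2k+\epsilon)}.
\]
The lower bound methods of \cite{RudS,RadS} need a twisted first moment, and for
small $k$ the method of \cite{HS} also needs a twisted second moment. Thakur
\cite{Thakur} showed that neither is needed for the localised moment
\[
\mathcal I_k(\pi,X,\phi)=\sumd\int_{-\infty}^\infty
|L(\tfrac12+it,\pi\otimes\chi_{8d})|^{2k}\,|W_X(t)|^2\,dt .
\]
Here $\phi\in C_c^\infty(\R)$, $\widehat\phi(u)=\int\phi(v)e^{-iuv}\,dv$ and
$W_X(t)=(\log X)^{1/2}\widehat\phi(t\log X)$. We prove Thakur's theorem in the
following form.

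\begin{thm}\label{thm:main}
Let $D\in\{2,3,4\}$ and let $\pi$ be as above. For every real $k>0$, every
nonzero $\phi\in C_c^\infty(\R)$ and all sufficiently large $X$,
\[
\mathcal I_k(\pi,X,\phi)\gg_{\pi,k,\phi}X(\log X)^{k(2k+\epsilon)}.
\]
\end{thm}

\begin{rem}
The main theorem of \cite{Thakur} is this bound for the function
$\phi_\delta(v)=\delta^{-1}\exp(-1/(1-(v/\delta)^2))\mathbf 1_{|v|<\delta}$, with
some $\delta=\delta(\pi,k)>0$. Theorem~\ref{thm:main} gives it for every $\delta>0$.
\end{rem}

\begin{rem}
Heath-Brown compares $L^k$ with a truncation $S$ of its Dirichlet series. When
$k=m/n$ he does so through the single-valued function $L^m-S^n$. To reach real
$k$, the proof in \cite{Thakur} runs this argument with an auxiliary exponent
$1/r$. It supplies the missing power $k-1/r$ by a product of truncated
exponentials over blocks of primes, and removes that product by H\"older's
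inequality. We use instead the Wronskian $kL'S-LS'$, which is single-valued for
every real $k$. The auxiliary exponent, the truncated exponentials and their
moment estimates, H\"older's inequality and Gabriel's convexity theorem all
disappear.
\end{rem}

\begin{rem}
The plan of comparing $L^k$ with a truncation at distance a large multiple of
$1/\log X$ from the critical line is Heath-Brown's \cite{HB81,HB10}, and its
application to this family is Thakur's. Our arithmetic inputs are essentially
those of \cite{Thakur}, and we prove what we need from the standard results
listed in Section~\ref{sec:prelim}. The random model is the usual one
(cf.\ \cite{GS}), which appears in \cite{Thakur} as an inner product. The step we
believe to be new is Lemma~\ref{lem:compare}. Its proof borrows two classical
devices: the Wronskian, as used in Nevanlinna theory, and the maximum principle
applied to a function involving $\log(1-|H|^2)$, as in Ahlfors' form of the
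Schwarz lemma \cite{Ahlfors}.
\end{rem}

Unless we say otherwise, constants may depend on $\pi$, $k$ and $\phi$, and on
nothing else.

\section{SETUP AND PLAN OF PROOF}

Let $X$ be large, and put
\[
N=X^{1/10},\qquad M=(\log X)^{k(2k+\epsilon)},\qquad c=\frac{k}{k+1},
\qquad \Phi(u)=|\widehat\phi(10u)|.
\]
We work with the rescaled variable $z=x+iu$ defined by $s=\frac12+z/\log N$.
Let $q$ be the conductor of $\pi$. Sums and products over $p$ are restricted to
primes $p\nmid 2q$, except in Lemma~\ref{lem:char}. Let
$\alpha_1(p),\dots,\alpha_D(p)$ be the Satake parameters of $\pi$ at such a prime.

Let $L_d(z)$ be $L(s,\pi\otimes\chi_{8d})$ with the factors at the primes
dividing $2q$ removed. For $\Re s\ge2$ its $k$-th power is
\begin{equation}\label{eq:Lk}
L_d(z)^k=\prod_p\prod_{j=1}^D\Bigl(1-\frac{\alpha_j(p)\chi_{8d}(p)}{p^s}\Bigr)^{-k}
=\sum_{n\ge1}\frac{\lambda_k(n)\chi_{8d}(n)}{n^s},
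\end{equation}
where $\lambda_k(n)$ is independent of $d$ and vanishes unless $(n,2q)=1$. Each
removed factor has modulus at least $2^{-D}$ on the critical line, by (A1) below.
The substitution $t=u/\log N$ therefore gives
\begin{equation}\label{eq:IJ}
\mathcal I_k(\pi,X,\phi)\gg\sumd\mathcal J_d,\qquad
\mathcal J_d=\int_{-\infty}^\infty|L_d(iu)|^{2k}\Phi(u)^2\,du .
\end{equation}

We now define the truncation. For a completely multiplicative function $\xi$ with
values in $\{0,\pm1\}$, put
\[
Z_\xi(z)=\prod_{p\le N}\prod_{j=1}^D\Bigl(1-\frac{\alpha_j(p)\xi(p)}{p^s}\Bigr)^{-k}.
\]
By (A1) this is holomorphic and bounded on $x\ge0$. Let $w$ be the outer function
on $x>0$ with boundary modulus $\Phi$, which is constructed in
Lemma~\ref{lem:weight}. By that lemma there is a $\psi_\xi\in L^2(0,\infty)$ with
\[
Z_\xi(z)w(z)=\int_0^\infty\psi_\xi(v)e^{-vz}\,dv\qquad(x>0).
\]
Set
\[
S_\xi(z)=\int_0^1\psi_\xi(v)e^{-vz}\,dv,\qquad
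\mathcal K_\xi=\int_0^1|\psi_\xi(v)|^2\,dv .
\]
For $x\ge1$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|S_\xi(z)|^2\le\mathcal K_\xi,\qquad
|Z_\xi(z)w(z)-S_\xi(z)|\le e^{-x}\|\psi_\xi\|_2 .
\end{equation}
When $\xi=\chi_{8d}$ we write $Z_d$, $S_d$ and $\mathcal K_d$. The proof rests on
two lemmas. The first concerns a single $L$-function, and the second is a mean
square estimate.

\begin{lem}\label{lem:A}
Uniformly in $d$, $X$ and real $y\ge2$, we have
\[
|S_d(y)|^2\ll\mathcal J_d+e^{-cy}\mathcal K_d .
\]
\end{lem}

\begin{lem}\label{lem:B}
There is a constant $y_0\ge2$ such that, for $y\ge y_0$ and $X\ge X_0(y)$,
\[
\sumd\mathcal K_d\ll XM\qquad\text{and}\qquad\sumd|S_d(y)|^2\ge e^{-cy/2}XM .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sum Lemma~\ref{lem:A} over $d$ and apply Lemma~\ref{lem:B}. This gives
\[
e^{-cy/2}XM\le C\sumd\mathcal J_d+Ce^{-cy}XM,
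\]
with $C$ independent of $y$. Fix $y\ge y_0$ with $Ce^{-cy/2}\le\frac12$. Then
$\sum^\flat_{d\le X}\mathcal J_d\gg XM$, and \eqref{eq:IJ} gives the theorem.
\end{proof}

\section{PRELIMINARIES}\label{sec:prelim}

We use four standard results. In them $\tau$ is a unitary cuspidal automorphic
representation of $\GL_n(\mathbb A_\Q)$, with Dirichlet coefficients
$\lambda_\tau(m)$. A star means that the Euler factors at a finite set of primes,
containing the ramified ones, are omitted.
\begin{itemize}
\item[(A1)] At every prime $\ell$, the local factor of $L(s,\tau)$ has the form
$\prod_{j\le n}(1-\gamma_j\ell^{-s})^{-1}$ with
$|\gamma_j|\le\ell^{1/2-1/(n^2+1)}$ \cite{LRS,MS}. If $n\ge2$, then $L(s,\tau)$
is entire and has polynomial growth in vertical strips \cite{GJ},
\cite[Ch.~5]{IK}.
\item[(A2)] The Euler product $L^*(s,\tau\times\widetilde\tau)$ converges
absolutely for $\Re s>1$. It continues meromorphically and has a simple pole at
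$s=1$ \cite{JS,JPSS}.
\item[(A3)] The functions $L^*(s,\mathrm{Sym}^2\pi)$ and $L^*(s,\wedge^2\pi)$ are
meromorphic and have no zero at $s=1$ \cite{Sh81,Sh97}. The omitted factors are
finite and nonzero at $s=1$, so they do not affect $\epsilon$.
\item[(A4)] If $D=4$, there are unitary cuspidal $\tau_1,\dots,\tau_m$ such that
$L(s,\wedge^2\pi)$ and $\prod_iL(s,\tau_i)$ have the same local factor at all but
finitely many primes \cite[Theorem~A]{Kim}.
\end{itemize}

Put
\[
\lambda(p)=\sum_j\alpha_j(p),\qquad B(p)=\sum_{i<j}\alpha_i(p)\alpha_j(p),\qquad
a(p^2)=\sum_j\alpha_j(p)^2=\lambda(p)^2-2B(p),
\]
and $b_p=p^{-1/2}\max_j|\alpha_j(p)|$. Since $\pi$ is unitary and self-dual, the
multiset $\{\alpha_j(p)\}$ is stable under inversion and under complex
conjugation. Thus $\lambda(p)$, $B(p)$ and $a(p^2)$ are real, and
$\prod_j\alpha_j(p)=\pm1$. With (A1) and the divisor bound, this gives
\begin{equation}\label{eq:bp}
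p^{-1/2}\le b_p\le p^{-1/17},\qquad \lambda_k(n)\ll\sqrt n .
\end{equation}

\begin{lem}\label{lem:primes}
We have $\sum_pb_p^3<\infty$, and $\sum_{T<p\le T^2}b_p^2\ll1$ for all $T>1$.
Moreover,
\[
\sum_{p\le N}\frac{2k^2\lambda(p)^2+k\,a(p^2)}{p}=\log M+O(1).
\]
\end{lem}

\begin{proof}
Let $0<\eta\le1$. The Dirichlet series of
$-(\log L^*(s,\tau\times\widetilde\tau))'$ has nonnegative coefficients, so (A2)
gives $\sum_p|\lambda_\tau(p)|^2p^{-1-\eta}\log p\ll_\tau1/\eta$. Hence this
bound holds with $\lambda_\tau(p)$ replaced by $1$, by $\lambda(p)$, or by
$B(p)$. Indeed $B(p)=\pm1$ if $D=2$, $B(p)=\pm\lambda(p)$ if $D=3$, and (A4)
applies if $D=4$. As $D\le4$, every coefficient of the polynomial
$\prod_j(t-\alpha_j(p))$ is one of $\pm1$, $\pm\lambda(p)$, $\pm B(p)$. Its roots
therefore have modulus at most $2+|\lambda(p)|+|B(p)|$ (compare \cite{Brumley}),
and so
\begin{equation}\label{eq:cheb}
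\sum_pb_p^2\,\frac{\eta\log p}{p^{\eta}}\ll1 .
\end{equation}
The first two claims follow on taking $\eta=1/17$ and $\eta=\min(1,1/\log T)$.

By (A2), (A3) and the factorisation
$L^*(s,\pi\times\pi)=L^*(s,\mathrm{Sym}^2\pi)L^*(s,\wedge^2\pi)$, the order of
the pole of $L^*(s,\wedge^2\pi)$ at $s=1$ is $0$ or $1$, and hence equals
$(1-\epsilon)/2$. Take logarithms of the Euler products of $L^*(s,\pi\times\pi)$
and $L^*(s,\wedge^2\pi)$ at $s=1+\eta$. Higher prime powers contribute
$O(\sum_pb_p^4)=O(1)$, so
\[
\sum_p\frac{\lambda(p)^2}{p^{1+\eta}}=\log\frac1\eta+O(1),\qquad
\sum_p\frac{B(p)}{p^{1+\eta}}=\frac{1-\epsilon}{2}\log\frac1\eta+O(1).
\]
For $\eta=1/\log N$ we have
$|\mathbf 1_{p\le N}-p^{-\eta}|\le e\,p^{-\eta}\eta\log p$. By \eqref{eq:cheb} we
may then replace $p^{-\eta}$ by $\mathbf 1_{p\le N}$ in both sums at a cost of
$O(1)$. Since $a(p^2)=\lambda(p)^2-2B(p)$, the last claim follows.
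\end{proof}

We write $\E$ for the expectation over a random $\xi$ whose values at the primes
are independent, with $\xi(p)=0$ with probability $1/(p+1)$, and $\xi(p)=\pm1$
with equal probabilities otherwise.

\begin{lem}\label{lem:char}
For odd $n\ge1$,
\[
\sumd\chi_{8d}(n)=\frac{4X}{\pi^2}\,\E\,\xi(n)+O(n\sqrt X).
\]
\end{lem}

\begin{proof}
Using $\mu^2(d)=\sum_{a^2\mid d}\mu(a)$, the sum is
\[
\sum_{\substack{a\le\sqrt X\\(a,2n)=1}}\mu(a)
\sum_{\substack{b\le X/a^2\\ b\text{ odd}}}\Bigl(\frac{8b}{n}\Bigr).
\]
By periodicity modulo $2n$, the inner sum is
$\mathbf 1_{n=\square}\frac{\varphi(n)}{2n}\frac{X}{a^2}+O(n)$. Completing the
sum over $a$ costs $O(\sqrt X)$ and gives the main term
\[
\mathbf 1_{n=\square}\,X\frac{\varphi(n)}{2n}\prod_{p\nmid2n}\Bigl(1-\frac1{p^2}\Bigr)
=\mathbf 1_{n=\square}\,\frac{4X}{\pi^2}\prod_{p\mid n}\frac p{p+1}
=\frac{4X}{\pi^2}\,\E\,\xi(n).\qedhere
\]
\end{proof}

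The last preliminary is the classical construction of an outer function.

\begin{lem}\label{lem:weight}
There is a bounded, zero-free holomorphic function $w$ on $x>0$, depending only
on $\phi$, with the following properties.
\begin{itemize}
\item[\rm(i)] $\log|w(y)|=o(y)$ as $y\to+\infty$.
\item[\rm(ii)] If $F$ is holomorphic and of polynomial growth on $x\ge0$, and
$r>0$, then
\[
|F(z)|^r|w(z)|^2\le\int_{-\infty}^\infty|F(iv)|^r\Phi(v)^2\,dv\qquad(x\ge1).
\]
\item[\rm(iii)] If $F$ is holomorphic and bounded on $x\ge0$, then $Fw$ is the
Laplace transform of a unique $\psi\in L^2(0,\infty)$, and
$\|\psi\|_2^2\le\int_{-\infty}^\infty|F(iv)|^2\Phi(v)^2\,dv$.
\end{itemize}
\end{lem}

\begin{proof}
Let $P[h](z)=\frac1\pi\int\frac{x\,h(v)}{|z-iv|^2}\,dv$ be the Poisson integral.
If $F\not\equiv0$ is bounded and holomorphic on $x\ge0$, then
$\log|F(iv)|/(1+v^2)$ is integrable and $\log|F(z)|\le P[\log|F(i\cdot)|](z)$
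\cite[Ch.~II, \S4]{Garnett}. The same holds for $F$ of polynomial growth: divide
by a power of $1+z$, and note that $\log|1+z|$ is the Poisson integral of its
boundary values.

If $\phi$ is supported in $[-T,T]$, then $\int\phi(v)e^{-10(v+T)z}\,dv$ is a
nonzero entire function, bounded on $x\ge0$, with modulus $\Phi(u)$ at $z=iu$.
So $\log\Phi(v)/(1+v^2)$ is integrable. Let $w$ be the exponential of a
holomorphic function with real part $P[\log\Phi]$. Then $|w|\le\sup\Phi$, and (i)
holds by dominated convergence. For $F$ as in (ii), Jensen's inequality gives
\[
|F(z)|^r|w(z)|^2\le\exp P\bigl[\log(|F(i\cdot)|^r\Phi^2)\bigr](z)
\le P\bigl[|F(i\cdot)|^r\Phi^2\bigr](z).
\]
The Poisson kernel is less than $1$ when $x\ge1$, which proves (ii). Taking $r=2$
and integrating over $u$, we get
$\int|(Fw)(x+iu)|^2\,du\le\int|F(iv)|^2\Phi(v)^2\,dv$ for every $x>0$. Now (iii)
is the Paley--Wiener theorem \cite[Theorem~19.2]{Rudin}.
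\end{proof}

\section{PROOF OF LEMMA \ref{lem:A}}

The next lemma compares $f^k$ with $g$ without continuing $f^k$ past the zeros of
$f$. Its hypothesis \eqref{eq:hyp} is qualitative, while its conclusion is uniform.

\begin{lem}\label{lem:compare}
Let $f$ and $g$ be holomorphic on $x>1$, with $|f|,|g|\le1$. Suppose that on some
half-plane $x>x_0\ge2$ the function $f$ has no zeros and, for some branch of $f^k$,
\begin{equation}\label{eq:hyp}
g(z)-f(z)^k=O_{f,g}(e^{-x}).
\end{equation}
Then, with an implied constant depending only on $k$,
\[
|g(z)|^2\ll|f(z)|^{2k}+e^{-cx}\qquad(x\ge2).
\]
\end{lem}

\begin{proof}
Put $\beta=1/k$ and $V=f'g-\beta fg'$. On $x\ge2$, Cauchy's estimate gives
$|f'|,|g'|\le1$, so $|V|\le1+\beta$. On $x>x_0+1$ put $E=g-f^k$. Then
$V=f'E-\beta fE'$, which is $O_{f,g}(e^{-x})$ by \eqref{eq:hyp} and Cauchy's
estimate. Thus $e^zV(z)$ is bounded on $x\ge2$, and the Phragm\'en--Lindel\"of
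principle gives
\begin{equation}\label{eq:V}
|V(z)|\le(1+\beta)e^{2-x}\qquad(x\ge2).
\end{equation}

On $x\ge2$ define
\[
U=e^{x/2}|g|^{1+\beta}\max\bigl(0,\,1-2|f|^2|g|^{-2\beta}\bigr),
\]
with $U=0$ at the zeros of $g$. Then $0\le U\le e^{x/2}|g|$. In particular $U$ is
continuous, and $U\le e$ on the line $x=2$. If $U>0$ and $x>x_0$, then
$|f|^k<2^{-k/2}|g|$, so $|g|=O_{f,g}(e^{-x})$ by \eqref{eq:hyp}. Hence $U$ is
bounded. We shall bound it in terms of $k$ alone.

Near a point where $U>0$, choose a branch of $H=\sqrt2\,fg^{-\beta}$. Then
$|H|<1$ and $|H'|=\sqrt2\,|V||g|^{-1-\beta}$. Since $x$ and $\log|g|$ are
harmonic there,
\[
\Delta\log U=\Delta\log(1-|H|^2)=-\frac{4|H'|^2}{(1-|H|^2)^2}
=-\frac{8e^x|V|^2}{U^2}.
\]
Let $\Omega=\{z:x>2,\ U(z)>e\}$ and $C=8e^2(1+\beta)^2$. By \eqref{eq:V} we have
$\Delta\log U\ge-Ce^{-x}$ on $\Omega$. So for every $\eta>0$ the function
\[
\log U+Ce^{-x}-\eta\log|z|
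\]
is subharmonic on $\Omega$. It is at most $1+C$ on $\partial\Omega$, and it tends
to $-\infty$ as $|z|\to\infty$ in $\Omega$. By the maximum principle it is at
most $1+C$ on $\Omega$. Letting $\eta\to0$, we find that $U\le e^{1+C}$
throughout $x\ge2$.

At any point with $x\ge2$, either $|g|\le2^k|f|^k$, or
$|f|^2|g|^{-2\beta}<\frac14$. In the second case
$\frac12e^{x/2}|g|^{1+\beta}\le U\le e^{1+C}$, so
$|g|^2\ll e^{-x/(1+\beta)}=e^{-cx}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:A}]
By (A1), $L_d$ is entire and has polynomial growth on $x\ge0$. Thus
$R=\mathcal J_d+\mathcal K_d$ is finite and positive. Put
\[
f=R^{-1/(2k)}L_d\,w^{1/k},\qquad g=R^{-1/2}S_d,
\]
where $w^{1/k}$ is holomorphic because $w$ has no zeros. By
Lemma~\ref{lem:weight}(ii) and \eqref{eq:CS},
\[
|f|^{2k}\le\mathcal J_d/R\le1,\qquad |g|^2\le\mathcal K_d/R\le1\qquad(x>1).
\]
For $\Re s\ge2$ the function $L_d$ has no zeros, and the Dirichlet series of
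$L_d^k$ and $Z_d$ converge absolutely and agree for $n\le N$. So
$L_d^k-Z_d=O_{d,X}(e^{-x})$ there. Since $w$ is bounded, \eqref{eq:CS} gives
$S_d-L_d^kw=O_{d,X}(e^{-x})$, which is \eqref{eq:hyp}. Lemma~\ref{lem:compare} at
$z=y$, multiplied by $R$, now yields
\[
|S_d(y)|^2\ll\mathcal J_d+e^{-cy}R\ll\mathcal J_d+e^{-cy}\mathcal K_d.\qedhere
\]
\end{proof}

\section{PROOF OF LEMMA \ref{lem:B}}

The only moment we have to compute is that of a random Euler product.

\begin{lem}\label{lem:euler}
Uniformly for $x\ge0$, we have $\E|Z_\xi(z)|^2=M(2+|z|)^{O(1)}$.
\end{lem}

\begin{proof}
For $p\le N$ put $\rho=p^{-z/\log N}$, so that $|\rho|\le1$. By \eqref{eq:bp},
the factor of $|Z_\xi(z)|^2$ at $p$ is $e^{Y_p}$, where
\[
Y_p=\frac{2k\lambda(p)\Re\rho}{\sqrt p}\,\xi(p)
+\frac{k\,a(p^2)\Re(\rho^2)}{p}\,\xi(p)^2+O(b_p^3).
\]
Here $Y_p=O(b_p)$, $\E\,\xi(p)=0$ and $\E\,\xi(p)^2=1+O(b_p^2)$. Expanding the
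exponential gives
\[
\log\E e^{Y_p}
=\frac{2k^2\lambda(p)^2(\Re\rho)^2+k\,a(p^2)\Re(\rho^2)}{p}+O(b_p^3).
\]
Replacing $\rho$ by $1$ changes this by $O(b_p^2\min(1,|z|\log p/\log N))$. By
Lemma~\ref{lem:primes}, the sum of these errors over
$2^{-j-1}<\log p/\log N\le2^{-j}$ is $O(\min(1,2^{-j}|z|))$, and the total over
$j\ge0$ is $O(\log(2+|z|))$. Independence and Lemma~\ref{lem:primes} now give
\[
\log\E|Z_\xi(z)|^2=\sum_{p\le N}\log\E e^{Y_p}=\log M+O(\log(2+|z|)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
We first treat random $\xi$. Since $\Phi$ decays faster than any power,
Lemmas~\ref{lem:weight}(iii) and~\ref{lem:euler} give
\begin{equation}\label{eq:upper}
\E\,\mathcal K_\xi\le\E\|\psi_\xi\|_2^2
\le\int_{-\infty}^\infty\E|Z_\xi(iv)|^2\,\Phi(v)^2\,dv\ll M .
\end{equation}
For $y\ge2$, it follows from \eqref{eq:CS}, \eqref{eq:upper} and
Lemma~\ref{lem:euler} that
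\[
2\,\E|S_\xi(y)|^2\ge|w(y)|^2\,\E|Z_\xi(y)|^2-2e^{-2y}\,\E\|\psi_\xi\|_2^2
\ge\bigl(|w(y)|^2y^{-C}-Ce^{-2y}\bigr)M
\]
for some constant $C$. By Lemma~\ref{lem:weight}(i) there is a $y_0\ge2$,
independent of $X$, such that
\begin{equation}\label{eq:lower}
\E|S_\xi(y)|^2\ge3e^{-cy/2}M\qquad(y\ge y_0).
\end{equation}

It remains to pass from $\xi$ to $\chi_{8d}$. By Lemma~\ref{lem:weight}(iii), $w$
is the Laplace transform of some $\omega\in L^2(0,\infty)$, which we extend by
zero to $\R$. Multiplying a Laplace transform by $n^{-z/\log N}$ translates the
underlying function by $\log n/\log N$. The Dirichlet series of the finite
product $Z_\xi$ converges absolutely at $s=\frac12$, so we may do this term by
term. The terms with $n>N$ vanish on $[0,1]$, and so
\[
\psi_\xi(v)=\sum_{n\le N}\frac{\lambda_k(n)\xi(n)}{\sqrt n}\,
\omega\Bigl(v-\frac{\log n}{\log N}\Bigr)\qquad\text{for almost all }v\in[0,1].
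\]
Let $Q(\xi)$ be either $\mathcal K_\xi$ or $|S_\xi(y)|^2$. By \eqref{eq:bp} and
Cauchy--Schwarz, $Q(\xi)=\sum h(m,n)\xi(mn)$, where $m,n\le N$ are odd and the
coefficients $h(m,n)\ll1$ do not depend on $\xi$. Lemma~\ref{lem:char} gives
\[
\sumd Q(\chi_{8d})=\frac{4X}{\pi^2}\,\E\,Q(\xi)+O(N^4\sqrt X).
\]
The error is $O(X^{9/10})=o(XM)$. Since $12/\pi^2>1$, the lemma follows from
\eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

\end{document}
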